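\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Optimal quadrature for splines on simplicial meshes]{Asymptotically optimal quadrature rules for splines of high smoothness on simplicial meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the half-point rule of isogeometric analysis to uniform refinements of arbitrary simplicial meshes in $\R^m$. For box splines of smoothness $C^{2r-1}$ and degree $(m+1)r$, and for any positive continuous weight function, we show that there are exact quadrature rules with positive weights and asymptotically one node per $(m+1)!$ simplices, whatever the value of $r$. This is one node per $m+1$ degrees of freedom, and it is optimal for a generic weight function. In the plane the result holds for every order of smoothness and includes Loop subdivision splines. We also determine the optimal counts for $C^1$ cubic Clough--Tocher splines (one node per triangle) and $C^1$ quadratic Powell--Sabin splines (one node per vertex). The main step is a new independence theorem for Hermite data of box splines on a sublattice.
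\end{abstract}
\maketitle

\section{Introduction}

Smoothness makes splines cheap to integrate. In one variable, the Gaussian rules of Micchelli and Pinkus \cite{MP77} use one node for every two degrees of freedom. For maximally smooth splines on uniform knots, this leads to the half-point rule of Hughes, Reali, and Sangalli \cite{HRS10}: one node for every two elements, regardless of the degree. Such rules and their tensor products are widely used in isogeometric analysis \cite{HCSH17}.

Much less is known on triangulations. Kosinka and Barto\v{n} \cite{KB19} integrate the $C^1$ cubics on a Clough--Tocher macro-triangle with four nodes, and Barto\v{n} and Kosinka \cite{BK19} integrate the $C^1$ quadratics on a uniform Powell--Sabin macro-triangle with three. Eddargani, Manni, and Speleers \cite{EMS24}, whose paper is our starting point, use symmetry to extend these results to $C^{2r-1}$ splines of degree $3r$ and $2r$ on the two splits. All these rules treat one macro-triangle at a time, so they gain nothing from the smoothness between macro-triangles. Since they must integrate all polynomials of the given degree $d$, they need about $d^2/8$ nodes per triangle at least. For Loop subdivision splines, the inexpensive barycenter and mid-edge rules are studied in \cite{JMPR16}. Weighted quadrature \cite{CST17,SWC26} takes another route and designs a separate rule for each test function.

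We address the question behind these works: how many nodes are needed to integrate a smooth spline space on a whole simplicial mesh? We allow a weight function $w$, since integrals over curved geometries contain a Jacobian. A node in $\R^m$ and its weight provide $m+1$ parameters, so the natural target for a space $\Sp$ is $\dim\Sp/(m+1)$ nodes. This count is a classical benchmark for polynomials \cite{McL63,XG10}, but it does not imply that a rule exists.

We prove that the target is reached for the spaces in the following table, as an arbitrary initial mesh is uniformly refined; see Theorems~\ref{thm:box} and~\ref{thm:macro}. Here $r\ge1$ is arbitrary.
\begin{center}
\medskip
\begin{tabular}{lccc}
\hline
space & smoothness & degree & nodes per simplex\\
\hline
box splines, any $m$ & $C^{2r-1}$ & $(m+1)r$ & $1/(m+1)!$\\
box splines, $m=2$ or $m\le r$ & $C^{2r}$ & $(m+1)r+1$ & $1/(m+1)!$\\
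Powell--Sabin splines, $m=2$ & $C^1$ & $2$ & $1/2$\\
Clough--Tocher splines, $m=2$ & $C^1$ & $3$ & $1$\\
\hline
\end{tabular}
\medskip
\end{center}
The rules have positive weights and interior nodes, and they exist for every positive continuous $w$. For generic $w$ the counts cannot be lowered, even with weights of both signs. Thus one node per six triangles, or per $24$ tetrahedra, is enough for splines of arbitrarily high smoothness. For $m=1$ the formula $1/(m+1)!$ is the count of the half-point rule.

The proof has three steps. We first find an exact periodic rule on the infinite uniform mesh. As in \cite{EMS24}, its exactness comes from symmetry. We then show that values and gradients at its nodes are linearly independent on the spline space. This is the delicate point, and we settle it through exponential Euler splines \cite{Sch73}. These were applied to cardinal Lagrange interpolation with bivariate box splines in \cite{BJ92}; a different Hermite problem for box splines was studied in \cite{RS87}. Finally, we show that this independence lets us absorb the weight function and the irregular parts of the mesh with a negligible number of extra nodes.

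Section~\ref{sec:prelim} introduces the spaces and rules. Section~\ref{sec:transfer} passes from periodic rules to bounded domains. Section~\ref{sec:box} treats box splines, and Section~\ref{sec:macro} treats the two macro-element spaces. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m\ge2$, $q:=m+1$, and $\omega:=e^{2\pi\mathrm{i}/q}$. The unit vectors of $\R^m$ are $e_1,\dots,e_m$, and $e_0:=-e_1-\dots-e_m$.

\subsection{Splines on uniformly refined meshes}
The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ cut $\R^m$ into the Freudenthal triangulation, which has $m!$ simplices per unit volume. For $m=2$ it is the three-direction mesh. One of its simplices is $T:=\{1\ge x_1\ge\dots\ge x_m\ge0\}$, and $nT$ is a union of $n^m$ of them.

Let $\Delta$ be any simplicial mesh of a compact polyhedral domain $\Omega\subset\R^m$. For each macro-simplex $\tau\in\Delta$, fix an affine bijection $A_\tau:\tau\to T$. We call $nA_\tau$ the \emph{local coordinates} on $\tau$. Pulling back the triangulation of $nT$ gives the uniform refinement $\Delta_n$, with $|\Delta_n|=n^m|\Delta|$ simplices.

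A \emph{periodic space} $\Sp$ is the span of the translates of $D$ compactly supported $C^1$ functions by a lattice $\Lambda\subset\Z^m$ of finite index. We call these translates the basis functions, and we let $\delta$ be their number per unit volume. We require dual functions: bounded, compactly supported $\psi_\varphi$, compatible with the translations, such that $\int\psi_\varphi\varphi=1$ and $\int\psi_\varphi\varphi'=0$ for all other basis functions $\varphi'$.

A sequence $\Sp_n$ of finite-dimensional spaces of bounded measurable functions on $\Omega$ is \emph{modeled on} $\Sp$ if the following holds. There is a constant $b>0$ such that, with $T_n$ the set of points of $nT$ at distance more than $b$ from its boundary:
\begin{itemize}
\item[(M1)] in the local coordinates of each macro-simplex, every $f\in\Sp_n$ agrees on $T_n$ with an element of $\Sp$;
\item[(M2)] in the same coordinates, every basis function supported in $T_n$, extended by zero to $\Omega$, belongs to $\Sp_n$;
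\item[(M3)] $\dim\Sp_n=(1+o(1))\,\delta\,|\Delta_n|/m!$ as $n\to\infty$.
\end{itemize}
For instance, one may restrict $\Sp$ to each macro-simplex and then impose any smoothness or homogeneous boundary conditions along the faces of $\Delta$. One may also add $O(n^{m-1})$ functions supported within a bounded number of elements of these faces.

\subsection{Box splines}
Let $B_k$ be the cardinal B-spline with knots $0,1,\dots,k$. Given a smoothness $\rho\ge1$, put
$$
r:=\lceil\rho/2\rceil,\qquad k_0:=\rho+1-r,\qquad k_1=\dots=k_m:=r+1 .
$$
So $k_0=r$ if $\rho$ is odd, and $k_0=r+1$ if $\rho$ is even. The box spline with the direction $e_i$ repeated $k_i$ times is
$$
M_\rho(x):=\int_\R B_{k_0}(t)\prod_{i=1}^mB_{r+1}(x_i+t)\dd t .
$$
We use the following standard facts \cite{BHR93}.
\begin{itemize}
\item $M_\rho$ is a non-negative $C^\rho$ spline of degree $mr+k_0$ on the Freudenthal triangulation.
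\item It has unit integral, and its integer translates sum to one.
\item Since the directions are unimodular, the translates are locally linearly independent. In particular, they have dual functions.
\end{itemize}
In the plane, no non-zero compactly supported $C^\rho$ spline on this mesh has lower degree \cite{BH83}. We denote by $\mathbb{B}^\rho$ the span of the integer translates of $M_\rho$.

For $z\in\C\setminus\{0\}$, the exponential Euler spline $E_k(t,z):=\sum_{a\in\Z}B_k(t+a)z^a$ satisfies
\begin{equation}\label{eq:euler}
E_k(t+1,z)=z^{-1}E_k(t,z),\qquad \partial_tE_{k+1}(t,z)=(1-z)E_k(t,z).
\end{equation}
For $0<t<1$ it is a polynomial of degree $k-1$ in $z$, with constant coefficient $t^{k-1}/(k-1)!$ and leading coefficient $(1-t)^{k-1}/(k-1)!$. We abbreviate $E:=E_{r+1}$.

For $z=(z_1,\dots,z_m)$ with non-zero entries, put $z_0:=(z_1\cdots z_m)^{-1}$. Splitting the integral that defines $M_\rho$ into unit intervals gives
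\begin{equation}\label{eq:symbol}
f_z(x):=\sum_{j\in\Z^m}z^jM_\rho(x+j)=\int_0^1E_{k_0}(t,z_0)\prod_{i=1}^mE(x_i+t,z_i)\dd t .
\end{equation}
The integrand is $1$-periodic in $t$.

\subsection{Quadrature rules}
A \emph{weight function} is an integrable function $w$ on $\Omega$ that is positive and continuous in the interior of each macro-simplex. A rule is exact on $\Sp_n$ if
$$
\sum_ia_if(x_i)=\int_\Omega fw\qquad\text{for all }f\in\Sp_n .
$$
Let $N(\Sp_n,w)$ be the least number of nodes of an exact rule with $x_i\in\Omega$ and $a_i\in\R$. Let $N^+(\Sp_n,w)$ be the least number when the nodes are interior and the weights $a_i$ are positive.

We need Richter's theorem \cite{Ric57}. On a $k$-dimensional space of integrable functions, integration against a positive measure on a set is given by a rule with positive weights and at most $k$ nodes in that set.

The \emph{Hermite data} of $f$ at $x$ are the $q$ numbers $f(x),\partial_1f(x),\dots,\partial_mf(x)$. A \emph{periodic rule} is a $\Lambda$-invariant set $X\subset\R^m$, with $N$ points per period, together with $\Lambda$-periodic weights $a_x>0$. We call it \emph{Gaussian} for the periodic space $\Sp$ if
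\begin{itemize}
\item[(G1)] $\sum_{x\in X}a_xf(x)=\int_{\R^m}f$ for all $f\in\Sp$;
\item[(G2)] $qN=D$;
\item[(G3)] the Hermite data at any finite subset of $X$ are linearly independent functionals on $\Sp$.
\end{itemize}
Given a homomorphism $\chi:\Lambda\to\C\setminus\{0\}$, a \emph{$\chi$-periodic spline} is a possibly infinite complex combination $f$ of basis functions such that $f(\cdot+\lambda)=\chi(\lambda)f$ for all $\lambda\in\Lambda$.

\begin{lemma}\label{lem:test}
Assume {\rm(G2)}. Suppose that, for one $\chi$, the Hermite data of the $\chi$-periodic splines at the $N$ nodes of a period fill $\C^D$. Then {\rm(G3)} holds.
\end{lemma}
\begin{proof}
Let $\varphi_1,\dots,\varphi_D$ generate $\Sp$. The $\chi$-periodic splines have the basis $\sum_\lambda\chi(\lambda)\varphi_l(\cdot-\lambda)$, $l=1,\dots,D$. Their Hermite data form a square matrix $H(\chi)$ of Laurent polynomials in $\chi\in(\C\setminus\{0\})^m$, and $\det H\not\equiv0$ by assumption.

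Take a finite linear relation among the Hermite data, with coefficient vector $c_\lambda\in\R^D$ on the period translated by $\lambda$. It gives $\bigl(\sum_\lambda\chi(\lambda)c_\lambda\bigr)^{\mathsf T}H(\chi)=0$ for all $\chi$. Hence $\sum_\lambda\chi(\lambda)c_\lambda$ vanishes on a non-empty open set, and all $c_\lambda$ are zero.
\end{proof}

\section{From periodic rules to bounded domains}\label{sec:transfer}

We begin with the lower bound, which is the usual dimension count. Let $\mathcal W$ be a Banach space that contains the polynomials and is continuously embedded in $C(\Omega)$, such as $C^k(\Omega)$ or a space of analytic functions. A statement holds for \emph{generic} $w$ if it holds for all positive $w\in\mathcal W$ outside a meager set.

\begin{proposition}\label{prop:lower}
If $\Sp_n$ is modeled on a periodic space, then for generic $w$,
$$
N(\Sp_n,w)\ge(1-o(1))\frac{\dim\Sp_n}{m+1}.
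$$
\end{proposition}
\begin{proof}
Let $V_n\subset\Sp_n$ be the span of the functions in (M2). It consists of $C^1$ functions, and $\dim V_n=(1-o(1))\dim\Sp_n$. If $qN<\dim V_n$, the functionals on $V_n$ given by $N$-node rules lie in the image of a $C^1$ map on $\R^{qN}$. This image is a countable union of compact null sets, so it is meager in $V_n^*$.

The map that sends $w\in\mathcal W$ to the functional $f\mapsto\int fw$ is linear and continuous. It is onto $V_n^*$, because no non-zero $f\in V_n$ is orthogonal to all polynomials. It is therefore open, and preimages of meager sets are meager. It remains to take the union over $n$.
\end{proof}

The next lemma shows that a few extra nodes make a rule stable under all small changes of the functional it represents.

\begin{lemma}\label{lem:local}
Let $R$ be an open cube, $V$ a finite-dimensional subspace of $C^1(\overline R)$, and $I(f):=\int_Rf$. Let $\mu(f)=\sum_{i=1}^Na_if(x_i)$, with $a_i>0$ and $x_i\in R$. Assume that the Hermite data at the $x_i$ are independent on $V$, and put $s:=\dim V-qN$. Then there is $\eta>0$ such that every functional in a neighborhood of $\mu+\eta I$ in $V^*$ is given by a rule with positive weights and at most $N+2s$ nodes in $R$.
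\end{lemma}
\begin{proof}
Let $V_0\subset V$ be the subspace with zero Hermite data at all $x_i$. It has dimension $s$. In $V_0^*$, the functional $I$ is interior to the convex cone generated by the evaluations at points of $R$. Otherwise, separation would give a non-zero $f\in V_0$ with $f\ge0$ and $I(f)\le0$.

Choose $s$ evaluations that form a basis of $V_0^*$, and subtract a small positive multiple of their sum from $I$. The result is still in the cone, so by Carath\'eodory's theorem it is a positive combination of at most $s$ evaluations. We obtain at most $2s$ points $\xi_j\in R$ whose evaluations span $V_0^*$ and represent $I$ on $V_0$ with strictly positive coefficients.

Consequently, every $\ell\in V^*$ can be written as
$$
\ell(f)=\sum_jb_j(\ell)f(\xi_j)+\sum_i\bigl(\alpha_i(\ell)f(x_i)+u_i(\ell)\cdot\nabla f(x_i)\bigr),
$$
where $b_j,\alpha_i,u_i$ are affine functions of $\ell$ and $b_j(I)>0$. Let $\mathcal B\subset V^*$ be a closed ball with center $I$ and radius $2\sigma$ on which all $b_j$ are positive. For $\ell\in\mathcal B$, define
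$$
F_\eta(\ell)(f):=\eta\sum_jb_j(\ell)f(\xi_j)+\sum_i\bigl(a_i+\eta\alpha_i(\ell)\bigr)f\Bigl(x_i+\frac{\eta}{a_i}u_i(\ell)\Bigr).
$$
For small $\eta>0$ this is a rule with positive weights and nodes in $R$. Moreover, $(F_\eta(\ell)-\mu)/\eta\to\ell$ uniformly on $\mathcal B$ as $\eta\to0$. Fix $\eta$ such that the difference is at most $\sigma$.

If $\|\ell_0-I\|\le\sigma$, the continuous map $\ell\mapsto\ell_0+\ell-(F_\eta(\ell)-\mu)/\eta$ sends $\mathcal B$ into itself. Brouwer's theorem gives a fixed point, at which $F_\eta(\ell)=\mu+\eta\ell_0$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\Sp_n$ be modeled on a periodic space that has a Gaussian periodic rule. Then, for every weight function $w$,
$$
N^+(\Sp_n,w)\le(1+o(1))\frac{\dim\Sp_n}{m+1}.
$$
For generic $w$, both $N(\Sp_n,w)$ and $N^+(\Sp_n,w)$ are asymptotic to $\dim\Sp_n/(m+1)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:lower}, only the upper bound needs proof. Fix $\varepsilon>0$.

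\emph{Step 1: a periodic partition.} Let $L$ be a multiple of the index of $\Lambda$. Tile $\R^m$ by the $L\Z^m$-translates of a cube of side $L$, placed so that no node of $X$ lies on a boundary. For a cube $R$ of the tiling, put $\mu_R(f):=\sum_{x\in X\cap R}a_xf(x)$. By (G2), this rule has $\delta L^m/q$ nodes. The restriction of $\Sp$ to $R$ has dimension at most $\delta L^m+O(L^{m-1})$.

By (G3), Lemma~\ref{lem:local} applies with $s=O(L^{m-1})$. Fix $L$ such that $2s\le\varepsilon\delta L^m$, and let $\eta$ be given by the lemma. By periodicity, the same $\eta$ and the same neighborhood serve for all cubes.

\emph{Step 2: splitting the integral.} Fix a macro-simplex $\tau$. Let $K$ be a closed simplex in its interior that holds at least the fraction $1-\varepsilon$ of its volume. Let $\kappa:\tau\to[0,1]$ be continuous, equal to one on $K$, and compactly supported in the interior of $\tau$. We pass to local coordinates and absorb the constant Jacobian in the quadrature weights. Put
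$$
g_R:=\frac{(\kappa w)(\text{center of }R)}{1+\eta},\qquad
\mathcal E(f):=\sum_Rg_R\Bigl(\int_Rf-\mu_R(f)\Bigr),
$$
where $\kappa w$ is extended by zero. Let $g$ be the step function with the values $g_R$.

Since $\kappa w$ is uniformly continuous, the oscillation of $g$ on the support of a basis function $\varphi$ tends to zero as $n\to\infty$, uniformly in $\varphi$. By (G1), $\mathcal E(\varphi)$ does not change if a constant is subtracted from all $g_R$. Hence $\sup_\varphi|\mathcal E(\varphi)|\to0$.

The function $p:=\sum_\varphi\mathcal E(\varphi)\psi_\varphi$ therefore tends to zero uniformly, and $\mathcal E(f)=\int fp$ for $f\in\Sp$. For large $n$, both $g$ and $p$ vanish outside a fixed compact subset $K'$ of the interior of $\tau$. By (M1), every $f\in\Sp_n$ satisfies
\begin{equation}\label{eq:split}
\int_\tau fw=\sum_Rg_R\,\mu_R(f)+\int_\tau fv,\qquad v:=w-g+p .
\end{equation}
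On $K'$ we have $v=w\bigl(1-\kappa/(1+\eta)\bigr)+o(1)$ uniformly, and $v=w$ elsewhere. So $v>0$ in the interior of $\tau$ for large $n$.

\emph{Step 3: discretizing the remainder.} Call $R$ \emph{inner} if it lies in $K$. On inner cubes, $v/g_R=\eta+o(1)$ uniformly. For large $n$, Lemma~\ref{lem:local} thus replaces each functional $g_R\mu_R(f)+\int_Rfv$ by a positive rule with at most $(1/q+\varepsilon)\delta L^m$ nodes. On the other cubes with $g_R>0$ we keep $g_R\mu_R$. By (M3), all macro-simplices together contribute at most $(1/q+\varepsilon+o(1))\dim\Sp_n$ nodes.

What is left of \eqref{eq:split} is integration against $v$ over the part of the open macro-simplices not covered by the closed inner cubes. By (M2), at least $(1-\varepsilon-o(1))\dim\Sp_n$ independent elements of $\Sp_n$ vanish on this set. Richter's theorem represents the remaining integral with at most $(\varepsilon+o(1))\dim\Sp_n$ nodes. Since $\varepsilon$ is arbitrary, the proof is complete.
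\end{proof}

\begin{remark}
Proposition~\ref{prop:lower} also applies to $C^1$ tensor-product splines. For a generic weight function they too need $\dim\Sp_n/(m+1)$ nodes asymptotically, rather than the $2^{-m}\dim\Sp_n$ nodes of a product rule.
\end{remark}

\section{Box splines}\label{sec:box}

We regard $\mathbb B^\rho$ as a periodic space with respect to the lattice
$$
\Lambda:=\{j\in\Z^m:\ j_1+\dots+j_m\equiv0\ (\mathrm{mod}\ q)\},
$$
so that $D=q$ and $\delta=1$. Our periodic rule has one node per period:
\begin{equation}\label{eq:rule}
f\mapsto q\sum_{\lambda\in\Lambda}f(y+\lambda),\qquad
y:=\begin{cases}0,&\rho\text{ odd},\\ \frac1q(m,m-1,\dots,1),&\rho\text{ even}.\end{cases}
\end{equation}
The nodes are vertices of the mesh in the first case and barycenters of simplices in the second.

\begin{proposition}\label{prop:exact}
The rule \eqref{eq:rule} is exact on $\mathbb B^\rho$ for all $m$ and $\rho$.
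\end{proposition}
\begin{proof}
We must show that $M_\rho(y+j)$ sums to $1/q$ over each coset of $\Lambda$. The total sum is one. By discrete Fourier inversion, it suffices to show that $f_z(y)=0$ for $z=(\zeta,\dots,\zeta)$, where $\zeta^q=1$ and $\zeta\ne1$. Note that $z_0=\zeta$.

If $\rho$ is odd, \eqref{eq:euler} shows that the integrand in \eqref{eq:symbol} is the derivative of $E(t,\zeta)^q/(q(1-\zeta))$. This function is $1$-periodic, so the integral vanishes.

If $\rho$ is even, the integrand is $\Phi(t)=\prod_{l=0}^mE(t+l/q,\zeta)$. By \eqref{eq:euler}, $\Phi(t+1/q)=\zeta^{-1}\Phi(t)$, so the integral vanishes again.
\end{proof}

To verify (G3), we need two univariate lemmas. Both rest on classical properties of cardinal splines \cite{Sch73}, and we include short proofs.

\begin{lemma}\label{lem:cheb}
Let $1\le p\le r$, and let $W$ be positive and integrable on an open interval $J\subset(0,1)$. Then the matrix $\bigl[\int_JW(s)B_{r+1}(s+a)s^b\dd s\bigr]_{a,b=0}^p$ is non-singular.
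\end{lemma}
\begin{proof}
On $(0,1)$, the functions $B_{r+1}(s+a)$, $0\le a\le p$, are related to the powers $(s+a)^r$ by an invertible triangular matrix. A non-trivial combination of them is therefore
$$
\sum_{a=0}^pc_a(s+a)^r=\sum_{b=0}^r\binom rb\mu_bs^{r-b},\qquad\mu_b:=\sum_{a=0}^pc_aa^b ,
$$
where $\mu_0,\dots,\mu_p$ are not all zero. The numbers $\mu_1,\dots,\mu_r$ are values of a sum of at most $p$ real exponentials, so they change sign at most $p-1$ times. By Descartes' rule, the combination has at most $p$ positive zeros. But if it were $W$-orthogonal to all polynomials of degree at most $p$, it would change sign at least $p+1$ times in $J$.
\end{proof}

\begin{lemma}\label{lem:sign}
For $0<t<1$, expand
$$
h(t,z):=\frac{\partial_tE(t,z)}{E(t,z)}=\sum_{a\ge0}h_a(t)z^a
$$
near $z=0$. Then $h_0(t)=r/t$, and $(-1)^ah_a(t)>0$ for all $a\ge1$.
\end{lemma}
\begin{proof}
The first claim follows from $E(t,0)=t^r/r!$. For $x>0$, put
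$$
g_k(x):=(k-1)!\,\frac{x^tE_k(t,-x)}{(1+x)^k}.
$$
For $x<1$ this equals $\sum_{a\ge0}(-1)^a(t+a)^{k-1}x^{t+a}$, so $g_{k+1}=xg_k'$. Each $g_k$ tends to zero at $0$ and at $\infty$. By Rolle's theorem and induction, the $k-1$ zeros of $E_k(t,\cdot)$ are negative and simple, and they strictly interlace those of $E_{k+1}(t,\cdot)$.

Let $0>-\tau_1>\dots>-\tau_r$ be the zeros of $E(t,\cdot)$. At these points $E_r$ and $\partial_zE$ both alternate in sign, and both are positive at $-\tau_1$. By \eqref{eq:euler}, $h=(1-z)E_r/E$, so
$$
h(t,z)=c+\sum_{l=1}^r\frac{\gamma_l}{z+\tau_l}\qquad\text{with all }\gamma_l>0 .
$$
Thus $h_a=(-1)^a\sum_l\gamma_l\tau_l^{-a-1}$ for $a\ge1$.
\end{proof}

\begin{proposition}\label{prop:indep}
Assume that $\rho$ is odd, or $\rho\ge2m$, or $m=2$. Then the Hermite data at any finite subset of $y+\Lambda$ are linearly independent on $\mathbb B^\rho$.
\end{proposition}
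\begin{proof}
Put $Z(z):=f_z(y)$ and $Z_i(z):=\partial_if_z(y)$. So $Z_i$ is given by \eqref{eq:symbol} with the factor $E(y_i+t,z_i)$ replaced by its $t$-derivative. The splines $f_{\omega^lz}$, $l=0,\dots,m$, are $\chi$-periodic for the same $\chi$, namely $\chi(\lambda)=z^{-\lambda}$. By Lemma~\ref{lem:test}, it suffices to show that
$$
\mathcal D(z):=\det\bigl[Z(\omega^lz),Z_1(\omega^lz),\dots,Z_m(\omega^lz)\bigr]_{l=0}^m
$$
is not identically zero. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $P_0,\dots,P_m$ be univariate polynomials. If their span contains elements of $m+1$ consecutive degrees, or of $m+1$ consecutive orders of vanishing at zero, then $\det[P_a(\omega^l\zeta)]_{l,a=0}^m\not\equiv0$.
\end{itemize}
Indeed, the highest or lowest coefficient of this determinant is a non-zero multiple of the Vandermonde determinant of $1,\omega,\dots,\omega^m$.

\smallskip
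\emph{Case 1: $\rho=2r-1$ with $r\ge2$.} Here $y=0$. Multiplying $Z$ and all $Z_i$ by $(r-1)!\,z_0^{1-r}$ only rescales the rows of $\mathcal D$. After this, the factor $E_r(t,z_0)$ in \eqref{eq:symbol} becomes $G(t,z_1\cdots z_m)$, where $G$ is a polynomial and $G(t,0)=(1-t)^{r-1}$.

The columns $Z_2,\dots,Z_m$ coincide at $z_2=\dots=z_m=0$, so we pass to divided differences. For $0\le a\le m-2$, let
$$
Y_a(z):=z_1^a\int_0^1G(t,z_1\cdots z_m)\,h(t,\cdot)[z_2,\dots,z_{a+2}]\prod_{i=1}^mE(t,z_i)\dd t .
$$
For distinct $z_i$, this is a combination of $Z_2,\dots,Z_{a+2}$ whose coefficients do not change under $z\mapsto\omega z$. Hence, if $\mathcal D\equiv0$, the determinant formed in the same way from $Z,Z_1,Y_0,\dots,Y_{m-2}$ also vanishes identically.

The integrand of $Y_a$ is a polynomial in $t$ and $z$. Indeed, it is the quotient of a polynomial that is alternating in $z_2,\dots,z_{a+2}$ by their Vandermonde determinant. So we may put $z=(\zeta,0,\dots,0)$. Let $W(t):=t^{r(m-1)}(1-t)^{r-1}$, which vanishes at $0$ and $1$. Up to non-zero constants, the columns become
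$$
\int_0^1W(t)E(t,\zeta)\dd t,\qquad\int_0^1W'(t)E(t,\zeta)\dd t,\qquad\zeta^a\int_0^1W(t)h_a(t)E(t,\zeta)\dd t ,
$$
where the second one was integrated by parts.

The functions $1$, $W'/W$, and $h_0$ span the space of all $P(t)/(t(1-t))$ with $\deg P\le2$. The coefficient of $\zeta^{r-a}$ in $E(t,\zeta)$ is $B_{r+1}(1-t+a)$. By Lemma~\ref{lem:cheb} with $p=2$, the span of the columns $Z,Z_1,Y_0$ contains polynomials of degrees $r-2$, $r-1$, and $r$.

For $1\le a\le m-2$, the coefficient of $\zeta^{r+a}$ in the column $Y_a$ is a non-zero multiple of $\int_0^1W(t)h_a(t)(1-t)^r\dd t$. This is non-zero by Lemma~\ref{lem:sign}. So all degrees $r-2,\dots,r+m-2$ occur, and $(*)$ gives $\mathcal D\not\equiv0$.

\smallskip
\emph{Case 2: $\rho=1$.} On $(0,1)$ we have $E_1=1$ and $E(t,z)=t+(1-t)z$. Put $z_i=\epsilon^i\zeta$. Then
$$
Z=\int_0^1\prod_{l=1}^m\bigl(t+(1-t)z_l\bigr)\dd t,\qquad
Z_i=(1-z_i)\int_0^1\prod_{l\ne i}\bigl(t+(1-t)z_l\bigr)\dd t
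$$
are polynomials of degree at most $m$ in $\zeta$. By $(*)$, it suffices to show that they are linearly independent for some $\epsilon>0$.

Divide the coefficient of $\zeta^s$ by $\epsilon^{1+\dots+s}$ and let $\epsilon\to0$. The coefficient vector of $Z$ tends to a vector with positive entries. With $\beta_s:=\int_0^1t^{m-1-s}(1-t)^s\dd t>0$, that of $Z_i$ tends to
$$
v_i=(\beta_0,\dots,\beta_{i-1},-\beta_{i-1},\dots,-\beta_{m-1}),
$$
with entries indexed by $s=0,\dots,m$. For $1\le i<m$, the difference $v_{i+1}-v_i$ has exactly one non-zero entry, at $s=i$. In the remaining positions $s=0$ and $s=m$, the entries of $v_1$ have opposite signs, while those coming from $Z$ are both positive. So the $m+1$ limit vectors are independent, and any small $\epsilon$ will do.

\smallskip
\emph{Case 3: $\rho=2r$ with $r\ge m$.} We integrate over $(-1,0)$ in \eqref{eq:symbol}. There, $r!\,z_0^{-r-1}E(t,z_0)$ is a polynomial in $z_1\cdots z_m$ with constant term $|t|^r$. Also, $r!\,E(y_i+t,z_i)$ is a polynomial in $z_i$ with constant term $(y_i+t)_+^r$. After rescaling the rows, we may therefore put $z=(\zeta,0,\dots,0)$.

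The integrals reduce to $J:=(-1/q,0)$. The function $W(t):=|t|^r\prod_{i=2}^m(y_i+t)^r$ is positive on $J$ and vanishes at both ends. Integrating $Z_1$ by parts, we find that the columns are non-zero multiples of
$$
\int_JW(t)\phi(t)E(y_1+t,\zeta)\dd t,\qquad
\phi\in\Bigl\{1,\ \frac{W'}{W},\ \frac1{y_2+t},\ \dots,\ \frac1{y_m+t}\Bigr\}.
$$
These functions $\phi$ span the space of all $P(t)/\bigl(t\prod_{i\ge2}(y_i+t)\bigr)$ with $\deg P\le m$. The coefficient of $\zeta^a$ in $E(y_1+t,\zeta)$ is $B_{r+1}(y_1+t+a)$, and $y_1+J\subset(0,1)$. By Lemma~\ref{lem:cheb} with $p=m$, the span of the columns contains polynomials of all orders $0,\dots,m$ at $\zeta=0$. Again $(*)$ applies.

\smallskip
\emph{Case 4: $m=\rho=2$.} We evaluate $\mathcal D(1,1)$. Its first row is $(1,0,0)$, and its third row is the complex conjugate of the second. Let $I_l$ be the integral over a period of $\prod_{k=0}^2E(t+k/3,\omega)$, with the factor $k=l$ differentiated. Shifting $t$ by $1/3$ gives $I_{l+1}=\omega I_l$. So the second row is $(0,I_2,I_1)=I_0\,(0,\omega^2,\omega)$, and $\mathcal D(1,1)=|I_0|^2(\omega-\omega^2)$.

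On $[0,1]$ we have $E(t,\omega)=\omega+(1-\omega)t$. Write $A_k:=E(t+k/3,\omega)$. Splitting the period into thirds gives
\begin{align*}
I_0&=(1-\omega)\int_0^{1/3}\bigl(A_1A_2+\omega^2A_2A_0+\omega A_0A_1\bigr)\dd t\\
&=(1-\omega)^3\int_0^{1/3}\Bigl(\frac{A_1}3-\frac{\omega^2}9\Bigr)\dd t=-\frac5{54}\,\omega^2(1-\omega)^3\ne0 .
\end{align*}
The four cases cover all pairs $(m,\rho)$ in the statement.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:box}
Let $\rho\ge1$, and assume that $\rho$ is odd, or $\rho\ge2m$, or $m=2$. Let $\Delta$ be any simplicial mesh in $\R^m$, and let $\Sp_n$ be modeled on $\mathbb B^\rho$. Then, for every weight function $w$, the space $\Sp_n$ has an exact rule with positive weights and at most
$$
(1+o(1))\frac{|\Delta_n|}{(m+1)!}=(1+o(1))\frac{\dim\Sp_n}{m+1}
$$
interior nodes as $n\to\infty$. For generic $w$, no exact rules with real weights have asymptotically fewer nodes.
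\end{theorem}
\begin{proof}
By Propositions~\ref{prop:exact} and~\ref{prop:indep}, the rule \eqref{eq:rule} is Gaussian for $\mathbb B^\rho$. Apply Theorem~\ref{thm:transfer}.
\end{proof}

\begin{example}
After $k$ steps of Loop subdivision \cite{Loo87}, the limit functions agree with combinations of the $C^2$ quartic box spline $M_2$ away from the extraordinary vertices and the boundary. These spaces are modeled on $\mathbb B^2$, with $n=2^k$. They can therefore be integrated exactly with asymptotically one node per six triangles. The weight function may be unbounded at the extraordinary vertices, as long as it is integrable.
\end{example}

The lower bound in Theorem~\ref{thm:box} says nothing about a given weight function, such as $w=1$. For planar splines of high smoothness, the next result shows that no weight function allows much more than a quarter of the nodes to be saved.

\begin{proposition}\label{prop:quarter}
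Let $m=2$ and $\varepsilon>0$. If $\rho$ is large enough, then every sequence $\Sp_n$ modeled on $\mathbb B^\rho$ and every weight function $w$ satisfy
$$
\liminf_{n\to\infty}\frac{N^+(\Sp_n,w)}{\dim\Sp_n}\ge\frac1{4+3\varepsilon}.
$$
\end{proposition}
\begin{proof}
We bound the weight of each node by means of a non-negative spline. For $\xi\in\R^2$, put $\xi_0:=-\xi_1-\xi_2$. With $\hat f(\xi)=\int f(x)e^{-2\pi\mathrm ix\cdot\xi}\dd x$,
$$
\widehat{M_\rho}(\xi)=\prod_{i=0}^2\Bigl(\frac{1-e^{-2\pi\mathrm i\xi_i}}{2\pi\mathrm i\xi_i}\Bigr)^{k_i}.
$$
The hexagon $H:=\{|\xi_i-\xi_j|<1\text{ for all }i,j\}$ has area one and tiles the plane under $\Z^2$. On it $|\xi_i|<2/3$, so $\widehat{M_\rho}\ne0$.

For $\xi\in H$ and $\lambda\in\Z^2\setminus\{0\}$, we claim that
$$
\Pi_\lambda(\xi):=\prod_{i:\,\lambda_i\ne0}\frac{\xi_i}{\xi_i+\lambda_i}
$$
has modulus less than one. There are at least two factors, each bounded by $|\xi_i|/(1-|\xi_i|)$. This settles the case where all $|\xi_i|<1/2$. If some $|\xi_i|\ge1/2$, the other two coordinates have the opposite sign. Then $|\xi_i|+|\xi_j|<1$ for both $j\ne i$, and the claim follows again.

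On a compact subset of $H$ we thus have $|\Pi_\lambda|\le\min\{\theta,C/|\lambda|\}$ with $\theta<1$. The ratio $R_\lambda(\xi):=\widehat{M_\rho}(\xi+\lambda)/\widehat{M_\rho}(\xi)$ equals $\Pi_\lambda^r$ times a factor with uniformly bounded derivatives. So the sum over $\lambda\ne0$ of the $C^3$ norms of $R_\lambda$ on this subset decays exponentially in $r$.

Choose a real, even $\hat g\in C_c^\infty(H/2)$ with $\int\hat g=1$ and $\int\hat g^2<4+\varepsilon$. For $x_*\in[0,1]^2$, put $F:=g(\cdot-x_*)^2$. Then $F(x_*)=1$, $\int F<4+\varepsilon$, and $\hat F$ is supported in a fixed compact subset of $H$.

Let $S_1=\sum_jc_jM_\rho(\cdot-j)$, where $\sum_jc_je^{-2\pi\mathrm ij\cdot\xi}=\hat F/\widehat{M_\rho}$ on $H$. Then $\widehat{S_1}=\hat F$ on $H$, and $\widehat{S_1}(\xi+\lambda)=\hat F(\xi)R_\lambda(\xi)$. Hence
$$
|S_1(x)-F(x)|\le C\theta_1^r(1+|x|)^{-3},
$$
with $C$ and $\theta_1<1$ independent of $r$ and $x_*$. The spline $\sum_j(1+|j|)^{-3}M_\rho(x-j)$ is at least $c\,r^{-3}(1+|x|)^{-3}$, and its integral does not depend on $r$. For large $\rho$, adding a small multiple of it to $S_1$ gives a spline $S_2\ge F$ with $\int S_2<4+2\varepsilon$.

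Fix such a $\rho$. The coefficients $d_j$ of $S_2$ are $O(|j|^{-3})$, uniformly in $x_*$. Let $A$ be the diameter of the support of $M_\rho$. Replace $d_j$ by $|d_j|$ for $J<|j|\le J+A$, and by zero for $|j|>J+A$. At any point, the active coefficients have either not decreased or are all non-negative. For large $J$ we obtain $S\in\mathbb B^\rho$ with
$$
S\ge0,\qquad S(x_*)\ge1,\qquad\int S\le4+3\varepsilon .
$$
By translation, such an $S$ exists for every $x_*\in\R^2$, with support within a fixed distance of $x_*$.

Now take an exact rule on $\Sp_n$ with positive weights, and a closed triangle $K$ in the interior of a macro-triangle. In local coordinates, testing with $S$ shows that each node $x_i\in K$ has weight at most $(4+3\varepsilon+o(1))w(x_i)$. Next we test with $\sum_jM_\rho(\cdot-j)/w(j)$, summed over the translates supported in $K$. This function is at most $(1+o(1))/w$, and its weighted integral is asymptotic to the number of terms. So the number of terms is at most $4+3\varepsilon+o(1)$ times the number of nodes in $K$. It remains to sum over the macro-triangles and let each $K$ exhaust its macro-triangle.
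\end{proof}

\section{Clough--Tocher and Powell--Sabin splits}\label{sec:macro}

Let $m=2$. We consider two classical macro-element spaces \cite{LS07}.
\begin{itemize}
\item $\Sp^{\mathrm{CT}}_n$ is the full space of $C^1$ cubics on the Clough--Tocher refinement of $\Delta_n$ through the barycenters.
\item $\Sp^{\mathrm{PS}}_n$ is the full space of $C^1$ quadratics on a Powell--Sabin refinement of $\Delta_n$. We use barycenters and edge midpoints as split points, except within a bounded number of elements of the edges of $\Delta$, where any admissible choice is allowed.
\end{itemize}

These sequences are modeled on the corresponding spaces on the three-direction mesh, with $\Lambda=\Z^2$ and the Hermite bases. A Powell--Sabin spline is determined by its Hermite data at the vertices, so $D=3$. A Clough--Tocher spline needs in addition one cross derivative at each edge midpoint, so $D=6$. We take this derivative along the line that joins the two vertices opposite the edge.

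\begin{proposition}\label{prop:macro}
On the three-direction mesh, the rule with weight $1$ at every vertex is Gaussian for the Powell--Sabin space. The rule with weight $1/2$ at every barycenter is Gaussian for the Clough--Tocher space.
\end{proposition}
\begin{proof}
Condition (G2) is clear. The point reflections in the vertices and in the edge midpoints preserve both spaces and both rules. Each basis function associated with a derivative is odd under one of them, so its integral and its quadrature value are zero. The basis functions associated with values are translates of each other and sum to one, so their integrals and quadrature values equal one. This proves (G1). For the Powell--Sabin space, (G3) holds by the choice of the basis.

For the Clough--Tocher space we use Lemma~\ref{lem:test}. Let $f$ have zero Hermite data at all barycenters. In a triangle $\langle p,p',a\rangle$ with barycenter $c$, let
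$$
b_v:=f(v)+\tfrac13\nabla f(v)\cdot(c-v)
$$
be the Bernstein--B\'ezier coefficient at $(2v+c)/3$, for each vertex $v$. Let $c_{vv'}$ be the coefficient at $(v+v'+c)/3$. By $C^1$ smoothness, the coefficient at $(p+2c)/3$ is $(b_p+c_{pp'}+c_{pa})/3$, and similarly for $p'$ and $a$. These three coefficients vanish, which gives
\begin{equation}\label{eq:ct1}
2c_{pp'}=b_a-b_p-b_{p'} .
\end{equation}

Let $a':=p+p'-a$, and let $c'_{pp'}$ be the corresponding coefficient in the neighboring triangle $\langle p,p',a'\rangle$. Smoothness across the common edge requires
$$
c_{pp'}+c'_{pp'}=f(p)+f(p')+\tfrac13\bigl(\nabla f(p)-\nabla f(p')\bigr)\cdot(p'-p).
$$
Inserting \eqref{eq:ct1} for both triangles, we obtain
\begin{equation}\label{eq:ct2}
\begin{aligned}
&f(a)+f(a')+\tfrac19\bigl(\nabla f(a)-\nabla f(a')\bigr)\cdot(a'-a)\\
&\qquad=4\bigl(f(p)+f(p')\bigr)+\bigl(\nabla f(p)-\nabla f(p')\bigr)\cdot(p'-p).
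\end{aligned}
\end{equation}

Now let $f$ be $\chi$-periodic with $\chi(e_1)=\chi(e_2)=-1$, and put $\gamma_i:=\nabla f(0)\cdot e_i$. The vertices opposite the edge $\langle0,e_i\rangle$ are $-e_j$ and $-e_k$, where $\{i,j,k\}=\{0,1,2\}$. For $i=0,1,2$, equation \eqref{eq:ct2} reads
$$
-2f(0)=8f(0),\qquad\gamma_0-\gamma_2=9\gamma_1,\qquad\gamma_0-\gamma_1=9\gamma_2 .
$$
Since $\gamma_0+\gamma_1+\gamma_2=0$, all vertex data vanish. Then $f=0$ by \eqref{eq:ct1}. The six-dimensional space of $\chi$-periodic splines thus maps bijectively onto its Hermite data at the two barycenters of a period, and (G3) follows.
\end{proof}

\begin{theorem}\label{thm:macro}
For every triangulation $\Delta$ and every weight function $w$,
$$
N^+(\Sp^{\mathrm{PS}}_n,w)\le\bigl(\tfrac12+o(1)\bigr)|\Delta_n|,\qquad
N^+(\Sp^{\mathrm{CT}}_n,w)\le(1+o(1))|\Delta_n| .
$$
For generic $w$, both bounds are asymptotically sharp, even among rules with real weights.
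\end{theorem}
\begin{proof}
The dimensions are $(3/2+o(1))|\Delta_n|$ and $(3+o(1))|\Delta_n|$. Apply Proposition~\ref{prop:macro} and Theorem~\ref{thm:transfer}.
\end{proof}

\begin{remark}
The symmetry argument in Proposition~\ref{prop:macro} shows that the vertex rule is also exact for Clough--Tocher splines on the infinite mesh. It has half as many nodes as the barycenter rule, so the constant weight function may well be exceptional for this space. We do not know whether this saving survives on bounded domains.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

On uniformly refined simplicial meshes, box splines of arbitrarily high smoothness can be integrated exactly with asymptotically one node per $m+1$ degrees of freedom. The same is true in the plane for the classical $C^1$ Clough--Tocher and Powell--Sabin spaces. The rules have positive weights, they exist for every weight function, and their size is optimal for a generic one.

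Several questions remain open.
\begin{itemize}
\item Our results are asymptotic in the refinement level, for a fixed smoothness, and we give no rate for the error terms.
\item We have not determined the optimal count for $w=1$. For planar box splines of high smoothness, it lies between about $1/8$ and $1/6$ of a node per triangle.
\item For $m\ge3$ and even $\rho<2m$, the periodic rule is exact, but we have not proved (G3).
\item Theorem~\ref{thm:box} concerns box spline spaces. It does not cover the larger spaces of all $C^\rho$ piecewise polynomials of the same degree.
\end{itemize}
By Theorem~\ref{thm:transfer}, any further periodic space is settled as soon as one Gaussian periodic rule is found for it.

\end{document}
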